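\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\setenumerate{label={\normalfont(\roman*)}}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{necessity}{Theorem 2, necessity}
\newtheorem*{sufficiency}{Theorem 2, sufficiency}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\EP}{Erd\H{o}s--P\'osa}

\title{The Erd\H{o}s--P\'osa property for immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
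We characterise the graphs whose immersions have the \EP\ property, both for vertex-disjoint and for edge-disjoint packings, which solves a problem of Giannopoulou, Kwon, Raymond and Thilikos. For strong immersions we determine, in terms of the maximum degree of the immersed graph, the edge-connectivity of the host graph that guarantees the edge version of the property.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the first applications that Robertson and Seymour gave of their grid theorem~\cite{GMV} concerns packing and covering. They showed that if $H$ is planar, then every graph contains either $k$ disjoint subgraphs with an $H$~minor or a set of at most $f_H(k)$ vertices meeting all such subgraphs. A duality of this kind is called an \emph{\EP\ property}. They also showed that it fails whenever $H$ is not planar.

In other settings planarity is no longer the answer. Thomassen~\cite{Thomassen} found trees whose subdivisions lack the property, and Liu, Postle and Wollan~\cite{LPW} have announced a characterisation for subdivisions. Bruhn, Heinlein and Joos~\cite{BHJ} showed that the edge-disjoint version of Robertson and Seymour's theorem is false. Minors with colour constraints were recently treated by Protopapas, Thilikos and Wiederrecht~\cite{PTW}.

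Our subject is the same question for immersions. An \emph{immersion} of $H$ in $G$ maps the vertices of $H$ to distinct vertices of $G$, its \emph{branch vertices}, and the edges of $H$ to edge-disjoint paths between the corresponding branch vertices. It is \emph{strong} if no branch vertex is an inner vertex of one of these paths. We also regard an immersion as the subgraph formed by its paths.

Let $\nu^v_H(G)$ be the largest number of vertex-disjoint immersions of $H$ in $G$, and let $\tau^v_H(G)$ be the least number of vertices meeting all immersions of $H$ in $G$. Define $\nu^e_H(G)$ and $\tau^e_H(G)$ in the same way with edges in place of vertices. We say that $H$ has the \emph{vertex property} if $\tau^v_H$ is bounded by a function of $\nu^v_H$, and the \emph{edge property} if $\tau^e_H$ is bounded by a function of $\nu^e_H$.

Giannopoulou, Kwon, Raymond and Thilikos deduced the following from Wollan's grid theorem for immersions~\cite{Wollan}.

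\begin{theorem}[{\cite[Theorem~1]{GKRT}}]\label{thm:GKRT}
Every connected planar subcubic graph with at least one edge has both the vertex property and the edge property.
\end{theorem}

\noindent The converse of Theorem~\ref{thm:GKRT} is false, as the star $K_{1,4}$ shows. On the other hand, there is a planar graph of maximum degree~$4$ with neither property~\cite{GKRT}. Liu~\cite{Liu} proved that every $H$ has the edge property if the host graphs $G$ are required to be $4$-edge-connected; for complete graphs $H$ this was also shown by Kakimura and Kawarabayashi~\cite{KK}.

For unrestricted hosts, the authors of~\cite{GKRT} posed the problem of characterising the graphs with either property, which they regarded as the most challenging one on the topic. As first open cases they proposed the $4$-wheel and $\theta_4$, where $\theta_r$ consists of two vertices joined by $r$ parallel edges. They also asked whether disconnected planar subcubic graphs have the edge property.

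We solve this problem. The answer depends on whether $H$ can be reassembled in a disc from copies of its own fragments, in the following sense.

A \emph{piece} is a graph together with a finite, possibly empty, sequence of \emph{legs}, which are half-edges attached at its vertices. To obtain a \emph{cutting} of $H$, choose a set $F\subseteq E(H)$, cut each edge in $F$ into two legs, and order the legs at each component of $H-F$ arbitrarily. These components, with their legs, are the \emph{pieces of the cutting}.

A graph is \emph{flat over} a sequence $(X_1,\dots,X_m)$ of pieces if it arises as follows. On the boundary of an oriented closed disc choose $m$ disjoint open arcs, the \emph{shores}, and label them $X_1,\dots,X_m$ in this order. In each shore choose finitely many disjoint closed arcs, the \emph{sockets}. Draw a subcubic graph $\Gamma$ in the disc that meets the boundary only in vertices of degree at most~$1$, all lying in sockets. Each socket on the shore labelled $X_i$ must contain as many vertices as $X_i$ has legs. Finally, for each such socket add a new copy of $X_i$ and attach its legs, in order, to these vertices. One may picture a wall with a run of copies of each piece along its perimeter.

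For connected graphs, our characterisation reads as follows:

\begin{mainresult}\label{main:connected}
The following are equivalent for every connected graph $H$ with at least one edge:
\begin{enumerate}
\item $H$ has the vertex property;
\item $H$ has the edge property;
\item every cutting of $H$ has pieces $X$ and $Y$, possibly equal, such that $H$ is immersed in a graph that is flat over $(X,Y)$.
\end{enumerate}
\end{mainresult}

The components of a disconnected graph can obstruct each other, either by crossing in the disc or by competing for branch vertices. To record this, let a \emph{plan} of $H$ consist of
\begin{itemize}
\item a representation of $H$ as a disjoint union $H^0\cup H^1\cup\dots\cup H^p$, where $p\ge0$ and only $H^0$ may be empty;
\item a set $S\subseteq V(H^0)$; and
\item for each $j\ge1$, a cutting of $H^j$ with an enumeration $X^j_1,X^j_2,\dots$ of its pieces.
\end{itemize}
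A \emph{book} for this plan arises from any number of disjoint copies of $H^0$, its \emph{pages}, by identifying all the copies of $s$, for each $s\in S$. A \emph{test graph} is the disjoint union of a book and, for each $j\ge1$, finitely many graphs that are flat over pairs $(X^j_a,X^j_b)$ with $a\le b$. Here the pairs used for the same $j$ must not \emph{cross}: no two of them may have indices $a<a'<b<b'$. The graph $H$ \emph{passes} the plan if it is immersed in one of its test graphs.

\begin{mainresult}\label{main:general}
Let $H$ be a graph without isolated vertices. Then $H$ has the edge property if and only if it passes all its plans. It has the vertex property if and only if it passes all its plans with $S=\emptyset$.
\end{mainresult}

\noindent Theorem~\ref{main:connected} follows at once. Indeed, a plan of a connected graph either has $H^0=H$, and is then passed trivially, or has $H^1=H$ and $S=\emptyset$.

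These conditions are decidable, and they are often easy to check by hand. We shall see that the $4$-wheel, every $\theta_r$ and all planar subcubic graphs have both properties, whereas simple $r$-regular graphs with $r\ge4$ have neither. We also find a non-planar graph with both properties. This corrects the assertion in~\cite[Corollary~5.5 of the arXiv version]{RT} that non-planar graphs never have the vertex property. The usual argument by genus does not apply here, since a non-planar graph can be immersed in a planar one.

Our last result concerns strong immersions, for which the analogue of Liu's theorem turns out to require more edge-connectivity.

\begin{mainresult}\label{main:strong}
Let $H$ be a graph without isolated vertices and with maximum degree $\Delta$.
\begin{enumerate}
\item The graph $H$ has the edge property for strong immersions in $\max\{4,\Delta\}$-edge-connected hosts. For each $\Delta\ge3$ there is an $H$ for which this edge-connectivity cannot be lowered.
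\item If $\Delta\le3$, then $H$ has the edge property for strong immersions in arbitrary hosts if and only if it is planar.
\end{enumerate}
\end{mainresult}

Our approach resembles the proof of the grid theorem for strong immersions by Diestel, Jacobs, Knappe and Wollan~\cite{DJKW}. They pass to $3$-edge-connected graphs and contract all large bundles of parallel edges. After that, either some vertex has so many edges that the desired graph can be routed through it, or degrees are bounded and the classical grid theorem takes over. For immersions that need not be strong, this dichotomy also appears in~\cite{Wollan,Liu}.

We apply a similar dichotomy to the tangle defined by a large covering number, as in~\cite{Reed}. Either the tangle is concentrated at one vertex, and we route many immersions through that vertex, or vertices are as cheap to delete as edges, and a grid supplies the disc of a flat graph. For Theorem~\ref{main:strong} we follow the reduction and the contraction of~\cite{DJKW}. The main additional tool is Lemma~\ref{lem:arms}, which cuts many immersions at once and links their legs to the tangle. Our counterexamples develop the constructions on surfaces in~\cite{GMV,Thomassen}. We do not use~\cite{LPW}, and we obtain no explicit bounding functions.

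Section~\ref{sec:flat} discusses flat graphs and gives the examples mentioned above. We prove the necessity of the conditions in Theorem~\ref{main:general} in Section~\ref{sec:obstructions} and their sufficiency in Section~\ref{sec:packing}. Section~\ref{sec:strong} contains the proof of Theorem~\ref{main:strong}.

Our terminology is that of~\cite{Diestel}; in particular, $|H|$ and $\|H\|$ are the numbers of vertices and edges of $H$. Graphs are finite and loopless but may have parallel edges. The graph $H$ is always non-empty and without isolated vertices. For Theorem~\ref{main:general} this loses nothing, since adding isolated vertices to such a graph affects neither property.

\section{Flat graphs and plans}\label{sec:flat}

In this section we get used to plans by working out some examples, taking Theorem~\ref{main:general} for granted. We start with the reason why pairs of pieces are special: graphs that are flat over a pair can be repeated side by side.

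\begin{lemma}\label{lem:strips}
A disjoint union of graphs that are flat over non-crossing pairs from $(X_1,\dots,X_m)$, repetitions allowed, is flat over $(X_1,\dots,X_m)$.
\end{lemma}

\begin{proof}
As the pairs do not cross, a disc with shores $X_1,\dots,X_m$ contains disjoint strips, one for each of our graphs, whose two ends lie in the shores of its pair. Map the disc of each graph to its strip, preserving the orientation.
\end{proof}

Our first example removes the connectivity assumption from Theorem~\ref{thm:GKRT}. Its negative part is known~\cite{GKRT}.

\begin{example}\label{ex:subcubic}
A subcubic graph has both properties if it is planar, and neither otherwise.
\end{example}

\begin{proof}
A planar subcubic graph is itself flat over every pair of pieces, so it passes all its plans. If $H$ is subcubic and not planar, it contains a subdivision of $K_{3,3}$. Consider a plan with $H^1=H$ in which all edges are cut. Its test graphs are planar and subcubic. But an immersion of $K_{3,3}$ in a subcubic graph is a subdivision, so $H$ fails this plan.
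\end{proof}

\begin{example}\label{ex:regular}
A simple $r$-regular graph $H$ with $r\ge4$ has neither property.
\end{example}

\begin{proof}
Again let $H^1=H$ and cut all edges. In an immersion of $H$ in a test graph, all branch vertices are copies of pieces, and the subcubic graphs $\Gamma$ contribute only disjoint paths between these copies. So if $H$ passes this plan, it is immersed in an outerplanar graph $G$ of maximum degree at most $r$. Choose $G$ with $|G|$ minimum, and let $w$ be a vertex with at most two neighbours.

If $w$ is not a branch vertex, delete it and replace each passage of a path through $w$ by an edge. This gives a smaller choice of $G$. If $w$ is a branch vertex, it sends at least $r/2\ge2$ edges to some neighbour $x$. Every edge at a branch vertex lies on a path ending there, and $H$ is simple, so $x$ is not a branch vertex. Contracting $\{w,x\}$ creates a vertex of degree at most $r$, and again gives a smaller choice of $G$.
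\end{proof}

Vertices of degree~$4$ can also help, since two paths can cross at them. Let $K_{3,3}^+$ arise from the $K_{3,3}$ with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$ by adding the edge $a_1a_2$.

\begin{example}\label{ex:positive}
The following graphs have both properties:
\begin{enumerate}
\item the graphs $\theta_r$ for $r\ge1$;
\item the connected planar graphs with one vertex of degree~$4$ and all others of degree at most~$3$, such as the $4$-wheel;
\item the non-planar graph $K_{3,3}^+$.
\end{enumerate}
\end{example}

\begin{proof}
Let a cutting of such a graph $H$ be given. If $H=\theta_r$ and all edges are cut, join the two pieces by nested arcs. Otherwise $\theta_r$ has a single piece, with equally many legs at both vertices. Repeatedly join two legs at different vertices that are consecutive among the legs not yet joined. This proves~(i).

For (ii) and (iii), let $v$ be a vertex of degree~$4$ and $X$ its piece. Let $\lambda$ be the largest number of edge-disjoint paths in $X$ that start at $v$ and end with a leg.

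Suppose first that $\lambda=4$. Then a copy of $X$ can stand in for a single vertex with four legs. Hence every plane graph of maximum degree~$4$ whose vertices of degree~$4$ lie on a common face is immersed in a graph that is flat over $(X,X)$. In~(ii), the graph $H$ itself is of this kind. For~(iii), draw the cycle $a_1b_2a_3b_1a_2b_3$ with the edge $a_3b_3$ outside it and the edges $a_1b_1$, $a_2b_2$ and $a_1a_2$ inside it. Turn the one crossing into a vertex $x$. Then $a_1$, $a_2$ and $x$ lie on a common face.

Suppose now that $\lambda\le3$. By Menger's theorem there is a set $R\ni v$, connected in $X$, which is left by exactly $\lambda$ edges and legs. These continue along edge-disjoint paths outside $R$ to distinct legs of $X$. Obtain $\Gamma$ from $H$ by deleting $X[R]$ and giving each of the $\lambda$ remaining edge-ends at $R$ a new leaf. It suffices to show that $\Gamma$ is subcubic and can be drawn in a disc with the new leaves on the boundary. Indeed, as $\lambda\le3$, they can then be put in any prescribed order, and one copy of $X$ completes $\Gamma$ to an immersion of $H$.

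In~(ii), we obtain such a drawing by contracting $X[R]$ in a drawing of $H$. In~(iii), the set $R$ contains both $a_1$ and $a_2$, which are joined by four edge-disjoint paths. Every cut of $K_{3,3}$ with at least two vertices on each side has at least four edges, so $R$ misses at most one vertex. Thus $\Gamma$ is a claw, a single edge, or empty.
\end{proof}

By Theorem~\ref{main:general}, the edge property always implies the vertex property. For disconnected graphs the converse fails:

\begin{example}
The disjoint union $H$ of $K_{3,3}^+$ and $K_{3,3}$ has the vertex property but not the edge property.
\end{example}

\begin{proof}
The vertex property follows from that of $K^+_{3,3}$, since two disjoint copies of $K^+_{3,3}$ contain~$H$. Now let $H^0=K^+_{3,3}$ and $S=V(H^0)$, and cut all edges of $H^1=K_{3,3}$. Every test graph is the disjoint union of a planar subcubic graph and a book on at most six vertices. Both components of $H$ would have to be immersed in the book, which is impossible.
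\end{proof}

\begin{proposition}
It is decidable whether a given graph has the vertex property, and whether it has the edge property.
\end{proposition}

\begin{proof}
There are finitely many plans, and finitely many ways to assign each component of $H$ to the book or to a pair of pieces. A path in a book uses edges of at most $|S|+1$ pages, so the number of pages can be bounded. It remains to decide whether a given graph $H'$ is immersed in some graph that is flat over a given pair $(X,Y)$.

If it is, we may delete all unused edges of $\Gamma$, after which at most $|H'|$ vertices have degree~$3$ in~$\Gamma$. Add a cycle $C$ running along the boundary of the disc. The result has tree-width bounded by a computable function of $H'$, $X$ and $Y$. Indeed, deleting those vertices of degree~$3$ and contracting each copy of a piece together with its socket leaves a graph of tree-width at most~$2$.

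Mark $C$, the sockets and the vertices of the copies by finitely many colours. The graphs so obtained from flat graphs over $(X,Y)$ are definable in monadic second-order logic with edge quantifiers, since $\Gamma$ can be drawn inside $C$ if and only if $\Gamma\cup C$ with a new vertex adjacent to all of $C$ is planar. Containing an immersion of $H'$ is definable too. Satisfiability of such sentences on graphs of given bounded tree-width is decidable~\cite{Courcelle}.
\end{proof}

\section{Failed plans are obstructions}\label{sec:obstructions}

In this section we prove the following half of Theorem~\ref{main:general}.

\begin{necessity}
Let a plan of $H$ be given. If $H$ has the edge property, or if $H$ has the vertex property and $S=\emptyset$, then $H$ passes this plan.
\end{necessity}

We keep $H$ and the plan fixed, and assume the premise of this statement throughout the section. The idea is to allow surfaces other than discs. There it is easy to find an immersion of $H$. The \EP\ property then yields many, and one of them has to be flat after all.

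A \emph{frame} is a compact oriented surface $\Sigma$, each of whose components has non-empty boundary, with finitely many disjoint open arcs in $\partial\Sigma$. These arcs are its \emph{shores}, and each is labelled by a piece. We define \emph{$\Sigma$-graphs} just as we defined flat graphs, with $\Sigma$ in place of the disc. Let $\cG(\Sigma)$ be the class of all disjoint unions of a book and a $\Sigma$-graph.

\begin{lemma}\label{lem:overlay}
For every $\Sigma$-graph $G$ and every integer $r$, some $\Sigma$-graph contains $r$ subdivisions of $G$ such that no vertex lies in more than two of them.
\end{lemma}

\begin{proof}
Take $r$ images of the drawing of $\Gamma$ and its sockets under homeomorphisms of $\Sigma$ that preserve the orientation and each shore. Choose them so that all their sockets are disjoint and the drawings meet only in finitely many crossings, each of exactly two edges. If the half-edges at a crossing are $a,b,a',b'$ in cyclic order, replace the crossing with two adjacent vertices, one incident with $a,b$ and the other with $a',b'$. The resulting graph is subcubic. Attaching a copy of the appropriate piece at every socket gives the desired $\Sigma$-graph.
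\end{proof}

Let $M$ be a subgraph of some $G\in\cG(\Sigma)$. Its \emph{trace} is the subset of $\Sigma$ formed by $M\cap\Gamma$ and by all the sockets that contain a vertex of $M$ or whose copy of a piece meets $M$. If $M$ is connected, its trace is connected or empty.

The \emph{patches} of an immersion are the components of its trace. For a patch $P$, let $G_P$ consist of the part of $\Gamma$ in $P$ and the copies attached at the sockets in $P$. Thus the immersion lies in the disjoint union of the book and the graphs $G_P$. Call $P$ \emph{good} if it lies
\begin{itemize}
\item in a disc or an annulus disjoint from $\partial\Sigma$, or
\item in a disc that meets $\partial\Sigma$ in one or two arcs, each of which lies in a shore and meets $P$.
\end{itemize}
In the first case $G_P$ is planar and subcubic, and hence flat over any pair. In the second case it is flat over the labels of those shores.

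\begin{lemma}\label{lem:good}
For every frame $\Sigma$ there is an integer $q$ such that among any $q$ disjoint patches one is good.
\end{lemma}

\begin{proof}
Mark one point in each component of the complement of the shores in $\partial\Sigma$. Let $m$ be the number of marked points and $c$ the number of components of $\Sigma$. Let $N_1,\dots,N_q$ be disjoint small regular neighbourhoods of the patches. Their frontiers consist of circles and of arcs with ends in shores, and they cut $\Sigma$ into regions. For a region $R$ with $a(R)$ frontier arcs put $e(R):=\chi(R)-a(R)/2$. Cutting along an arc raises the Euler characteristic by~$1$, so these numbers sum to $\chi(\Sigma)$.

If $e(R)>0$, then $R$ is a disc with $a(R)\le1$. Unless it is a component of $\Sigma$, its frontier is therefore a single arc or circle. Whenever such a region is not one of the $N_i$, merge it with the unique $N_i$ next to it. The $N_i$ remain disjoint, and now the other regions contribute at most $c$ to the sum.

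Suppose that $N_i$ contains no marked point and $e(N_i)\ge0$. Then $N_i$ is an annulus with $a(N_i)=0$ or a disc with $a(N_i)\le2$. It meets $\partial\Sigma$ in exactly $a(N_i)$ arcs, each of which lies in a shore and meets the patch. So its patch is good. Hence, if no patch is good, then
\[
\chi(\Sigma)\le c+m-(q-m)/2,
\]
which bounds $q$.
\end{proof}

To make patches disjoint, we use the following special case of the bound of Joret and Wood on complete minors in almost embeddable graphs.

\begin{lemma}[{\cite[Theorem~1.1]{JW}}]\label{lem:JW}
For every compact surface $\Sigma$ and every integer $d$ there is an integer $n$ with the following property. Take a graph drawn in $\Sigma$ and disjoint sets of at most $d$ vertices each, every one of them consecutive on $\partial\Sigma$, and turn these sets into cliques. Then the resulting graph has no $K_n$ minor.
\end{lemma}

\begin{lemma}\label{lem:allgood}
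If $H$ is immersed in a graph in $\cG(\Sigma)$, then it has an immersion in some graph in $\cG(\Sigma)$ all of whose patches are good.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:overlay} and multiply the number of pages of the book by $r$. This gives a graph in $\cG(\Sigma)$ with $\tau^e_H\ge r/2$, and with $\tau^v_H\ge r/2$ if $S=\emptyset$. By our assumption on $H$, for every $k$ some graph in $\cG(\Sigma)$ therefore contains edge-disjoint immersions $M_1,\dots,M_k$ of $H$. Subdividing edges, we may assume that no edge of $\Gamma$ has both ends on $\partial\Sigma$.

Let $q$ be given by Lemma~\ref{lem:good}. It suffices to show that, for large $k$, some $q$ of the $M_i$ have disjoint traces, since these cannot each have a patch that is not good.

Suppose not. For $s<t$, colour the pair $s,t$ by whether the traces of $M_s$ and $M_t$ meet and, if so, by two components of $H$ that witness this. By Ramsey's theorem we find edge-disjoint connected subgraphs $A_1,\dots,A_n,B_1,\dots,B_n$, each with at least one edge, such that the trace of every $A_s$ meets that of every $B_t$. Here $n$ is as large as we please.

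If one of these subgraphs used no edge of $\Gamma$, its trace would be a single socket. Then $n$ of the others would each use an edge of the copy at this socket, one of its legs, or an edge of $\Gamma$ ending in the socket. This is impossible for large $n$, so they all use edges of $\Gamma$.

Let $J$ be the graph on $E(\Gamma)$ in which two edges are adjacent if they share a vertex or end in the same socket. Our subgraphs define disjoint connected sets in $J$ that form a $K_{n,n}$ minor, and hence a $K_n$ minor. But $\Gamma$ is subcubic, so its line graph can be drawn in $\Sigma$ with the edges ending in sockets placed on $\partial\Sigma$. For large $n$ this contradicts Lemma~\ref{lem:JW}.
\end{proof}

We apply Lemma~\ref{lem:allgood} twice. The first application selects non-crossing pairs with the help of an auxiliary piece, and the second removes that piece.

\begin{proof}[Proof of the necessity in Theorem~\ref{main:general}]
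For each $j\ge1$ define an edgeless piece $K^j$ that has one vertex, with two legs, for each cut edge of $H^j$. Let $\Sigma_1$ consist of one disc for each $j$, with shores $X^j_1,X^j_2,\dots,K^j$. Put one socket on each shore, and join the legs of the $X^j_a$ to those of $K^j$ by nested arcs. With a suitable order of the legs of $K^j$, which we now fix, this gives a subdivision of $H^j$. So $H$ is immersed in a graph in $\cG(\Sigma_1)$.

By Lemma~\ref{lem:allgood}, it has an immersion in some $G\in\cG(\Sigma_1)$ whose patches are all good. Let $\Pi$ be the set of pairs $(X^j_a,X^j_b)$ with $a<b$ whose two shores are met by a common patch. Since the patches are disjoint connected subsets of discs, no two of these pairs cross.

We now build a frame $\Sigma_2$ with one component for each patch $P$. If $P$ meets the two shores of a pair in $\Pi$, this component is a disc with those two shores. Otherwise $P$ meets at most one shore $X^j_a$, and possibly the shore $K^j$. The vertices in copies of $K^j$ have degree~$2$, so we may regard them as part of $\Gamma$ if we add a handle for each of them. In this case the component is a disc with sufficiently many handles and the single shore $X^j_a$, where we choose $a:=1$ if $P$ meets no such shore.

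The disjoint union of the graphs $G_P$ is a $\Sigma_2$-graph, so $H$ is immersed in a graph in $\cG(\Sigma_2)$. Apply Lemma~\ref{lem:allgood} again. We find that $H$ is immersed in the disjoint union of a book and graphs that are flat over pairs in $\Pi$ or over pairs of the form $(X^j_a,X^j_a)$. This is a test graph.
\end{proof}

\section{Packing immersions along tangles}\label{sec:packing}

We turn to the other half of Theorem~\ref{main:general}.

\begin{sufficiency}
If $H$ passes all its plans, then it has the edge property. If $H$ passes all its plans with $S=\emptyset$, then it has the vertex property.
\end{sufficiency}

In Section~\ref{subsec:reduction} we reduce the problem to immersions that follow a tangle, and in Section~\ref{subsec:arms} we link their legs to it. Section~\ref{subsec:dichotomy} treats the two outcomes of the dichotomy from the introduction. We put these together in Section~\ref{subsec:proof}.

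\subsection{Reduction to tangles}\label{subsec:reduction}

If an \EP\ property fails, then there are an integer $k$ and graphs $G_1,G_2,\dots$ with $\nu_H(G_n)<k$ and $\tau_H(G_n)\ge n$. To avoid a hierarchy of constants we work with the whole sequence at once, as follows.

Fix a non-principal ultrafilter on $\mathbb N$, and let `almost all~$n$' refer to it. Graphs, their vertices and subgraphs, and so on, now stand for sequences indexed by $n$. We drop this index, and statements about such objects are meant for almost all $n$. An integer is \emph{bounded} if it is at most some constant, and \emph{unbounded} if it exceeds every constant. Exactly one of these holds, and a bounded non-negative integer equals a constant. A set is \emph{bounded} if its size is. The graph $H$, its plans and test graphs, and $k$ do not depend on $n$. Thus a counterexample is a graph $G$ with $\nu_H(G)<k$ and $\tau_H(G)$ unbounded.

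A \emph{tangle} $\cT$ of order $\theta$ in a graph $J$ contains exactly one of $(A,B)$ and $(B,A)$ for each separation $\{A,B\}$ of order less than $\theta$, and has no three members with $J[A_1]\cup J[A_2]\cup J[A_3]=J$. The \emph{rank} $r(X)$ of $X\subseteq V(J)$ is the least order of any $(A,B)\in\cT$ with $X\subseteq A$, or $\theta$ if there is none. This is the rank function of a matroid of rank $\theta$ on $V(J)$~\cite[Section~12]{GMX}.

Call $X$ \emph{free} if $r(X)=|X|$. If $\theta$ is unbounded, call $X$ \emph{small} if $r(X)$ is bounded. Bounded sets are small, and so are finite unions of small sets, but $V(J)$ is not. Hence a separation $(A,B)$ of bounded order lies in $\cT$ if and only if $A$ is small.

In the \emph{vertex case}, the \emph{elements} of $G$ are its vertices, $J(G):=G$ and $\tau:=\tau^v$. In the \emph{edge case}, its elements are its edges, $J(G)$ is the line graph $L(G)$ and $\tau:=\tau^e$. A \emph{part} of $G$ is a union of components of $G-Z$, for some bounded set $Z$ of elements. A tangle in $J(G)$ \emph{attracts} $H$ if it has unbounded order and every small set is avoided by some immersion of $H$ in $G$.

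\begin{lemma}\label{lem:reduction}
In either case, suppose that $\tau_H(G)$ is unbounded. Then $H$ is a disjoint union of non-empty graphs $H_1,\dots,H_p$, and $G$ has disjoint parts $G_1,\dots,G_p$, such that each $j$ satisfies one of the following:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $G_j$ contains unboundedly many vertex-disjoint immersions of $H_j$;
\item some tangle in $J(G_j)$ attracts $H_j$.
\end{enumerate}
The same holds with strong immersions throughout.
\end{lemma}

\begin{proof}
Choose the $H_j$ and $G_j$ so that every $\tau_{H_j}(G_j)$ is unbounded and, subject to this, $p$ is maximum. Fix $j$ and write $\mu:=\tau_{H_j}$. We first note the following.
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{\emph{Let $G'$ be a part of $G_j$ with $\mu(G')$ unbounded, and let $Z$ be a bounded set of elements. If $G'-Z$ is the disjoint union of $G''$ and $G'''$, then $\mu(G'')$ or $\mu(G''')$ is unbounded.}}
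\end{equation}
Indeed, an immersion of $H_j$ in $G'-Z$ that meets both $G''$ and $G'''$ splits $H_j$ into non-empty unions $H''$ and $H'''$ of components. For each such split, one of $\tau_{H''}(G'')$ and $\tau_{H'''}(G''')$ is bounded by the maximality of $p$. So boundedly many elements meet all these immersions, and $(*)$ follows.

If $G_j$ has arbitrarily many disjoint parts on which $\mu$ is unbounded, then (a) holds. Otherwise replace $G_j$ with a member of a largest family of such parts. Now $G_j$ has no two disjoint parts on which $\mu$ is unbounded. Together with $(*)$, this shows that for every separation $\{A,B\}$ of $J(G_j)$ of bounded order, exactly one of $\mu(G_j-A)$ and $\mu(G_j-B)$ is unbounded.

Orient each separation as $(A,B)$ with $\mu(G_j-A)\ge\mu(G_j-B)$. For any three such separations of bounded order, three applications of $(*)$ show that $\mu(G_j-(A_1\cup A_2\cup A_3))$ is unbounded. So for every constant $\theta$, our orientations of the separations of order less than $\theta$ form a tangle. The largest $\theta$ for which they do is thus unbounded, and this tangle attracts $H_j$.
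\end{proof}

\subsection{Linking paths to a tangle}\label{subsec:arms}

The next lemma decides which edges of $H$ to cut: those whose paths must have large rank. We state it abstractly so that it applies both to $G$ and to $L(G)$.

Let $\cT$ be a tangle of unbounded order in $J$, and let $E$ be a fixed finite set. A \emph{system} $M$ consists of a set $U(M)\subseteq V(J)$ and paths $P_e(M)\subseteq J$ for $e\in E$, which may intersect. A family of systems is \emph{abundant} if every small set is disjoint from one of its members.

\begin{lemma}\label{lem:arms}
Let $\cM$ be an abundant family of systems for which the ranks $r(U(M))$ are at most some constant. Then there is a set $F\subseteq E$ such that, for every constant $N$, we can find
\begin{itemize}
\item systems $M_1,\dots,M_N\in\cM$,
\item a separation $(A,B)\in\cT$ of bounded order with $Z:=A\cap B$ free, and
\item for all $t\le N$, all $e\in F$ and both ends $x$ of $P_e(M_t)$, a path in $J[A]$ from $x$ to a vertex of~$Z$, called an \emph{arm} of $M_t$.
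\end{itemize}
Each arm consists of a \emph{head}, which is a subpath of $P_e(M_t)$ starting at $x$, followed by a possibly trivial \emph{tail} starting at the last vertex of the head. With $K_t:=U(M_t)\cup\bigcup_{e\notin F}V(P_e(M_t))$, the following hold:
\begin{enumerate}
\item the tails are disjoint from each other and from every $K_t$;
\item no vertex of a tail other than its first lies on any head, and the two heads in each $P_e(M_t)$ are disjoint;
\item the unions of $K_t$ with the arms of $M_t$ lie in $A$ and are disjoint for distinct $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a finite union of families is abundant, then so is one of them. Choose $F\subseteq E$ minimal such that, for some constant $b$, the systems $M\in\cM$ with
\[
r\Big(U(M)\cup\bigcup_{e\notin F}V(P_e(M))\Big)\le b
\]
form an abundant family. This is possible since $F=E$ qualifies. Given $N$, put $h:=2N|F|$ and $R:=h(h+2Nb)$. By the minimality of $F$, for no $e\in F$ are the members of this family with $r(P_e(M))\le2R$ abundant. So those with $r(P_e(M))>2R$ for all $e\in F$ are abundant, and we use only these.

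In such a path $P_e(M)$, take from either end the shortest subpath of rank $R$, and call it a \emph{stub}. The two stubs are disjoint, as otherwise $r(P_e(M))\le2R$. The union of $U(M)$, the paths $P_e(M)$ with $e\notin F$, and the stubs is a small set, the \emph{core} of $M$. We can therefore choose $M_1,\dots,M_N$ one after the other with disjoint cores. Let $S_1,\dots,S_h$ be all their stubs.

Let $(A,B)\in\cT$ have minimum order subject to $A$ containing these cores. Then $Z=A\cap B$ is free. Indeed, if $(A',B')\in\cT$ had order less than $|Z|$ and $Z\subseteq A'$, then $(A\cup A',B\cap B')\in\cT$ would have its separator inside $A'\cap B'$, contrary to the choice of $(A,B)$.

Since each stub has rank $R$, we can greedily pick disjoint sets $I_i\subseteq V(S_i)$ of size $h+2Nb$ whose union $I$ is free. By Menger's theorem, $J[A]$ contains $|I|$ disjoint $I$--$Z$ paths. For otherwise it has a separation $(X,Y)$ of order less than $|I|$ with $I\subseteq X$ and $Z\subseteq Y$, and $(X,Y\cup B)\in\cT$ shows that $I$ is not free.

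Choose $(A',B')\in\cT$ of order at most $Nb$ with all $K_t\subseteq A'$. At most $Nb$ of our paths meet $A'\cap B'$. At most $Nb$ of them lie in $A'$, because their ends in $Z$ form a free set. Discard all these, and let $\cQ$ be the set of the remaining paths. They avoid every $K_t$, and each stub meets at least $h$ of them.

We now match stubs to paths in $\cQ$ by the procedure of Gale and Shapley~\cite{GS}, much as in~\cite{DT}. On each stub place a pointer at its first vertex on $\bigcup\cQ$. While two pointers stand on the same $Q\in\cQ$, move the one further from $Z$ along $Q$ (either one, in case of a tie) to the next vertex of its stub on $\bigcup\cQ$.

Once a path $Q$ has been visited, it always carries a pointer at its visited vertex closest to $Z$. Therefore the next vertex always exists: otherwise at least $h$ paths would each carry one of the other $h-1$ pointers. So the procedure ends with the pointers at vertices $v_i$ on distinct paths $Q_i\in\cQ$.

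Let the $i$th arm follow $S_i$ up to $v_i$, and then $Q_i$ to $Z$. Every vertex of a head on $\bigcup\cQ$ has been visited, so none lies on $Q_i$ after $v_i$. This gives (i) and (ii). Together with the disjointness of the cores, they imply (iii).
\end{proof}

\subsection{Hubs and grids}\label{subsec:dichotomy}

Given a tangle of unbounded order in $L(G)$, call a vertex $z$ of $G$ a \emph{hub} if the set $E(z)$ of its edges is not small. A hub lets us join up the arms in any way we like.

\begin{lemma}\label{lem:hub}
If a tangle in $L(G)$ attracts $H$ and has a hub $z$, then $\nu^e_H(G)$ is unbounded.
\end{lemma}

\begin{proof}
View the immersions of $H$ as systems in $L(G)$, with $E=E(H)$ and $U(M)=\emptyset$. Apply Lemma~\ref{lem:arms} with any constant $N$. As the paths of an immersion are disjoint in $L(G)$, all the arms and all the paths $P_e(M_t)$ with $e\notin F$ are disjoint.

The set $W:=E(z)\setminus A$ is not small, and $Z$ is free. Hence no separation of order less than $|Z|$ has $Z$ on one side and $W$ on the other. By Menger's theorem, there are $|Z|$ disjoint $Z$--$W$ paths in $L(G)$, and these meet $A$ only in their first vertices. Since $W$ is a clique in $L(G)$, we can use them to join the two arms from $P_e(M_t)$, for all $t$ and $e\in F$, by disjoint paths. The resulting edge sets are connected in $G$, so they contain paths between the required branch vertices. Thus $\nu^e_H(G)\ge N$.
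\end{proof}

In the absence of a hub we shall use the following rooted form of the grid theorem, due to Marx, Seymour and Wollan.

\begin{theorem}[{\cite[1.1 and 1.2]{MSW}}]\label{thm:MSW}
For all integers $g>l\ge0$ there is an integer $\theta$ with the following property. Let $\cT$ be a tangle of order at least $\theta$ in $G$, and let $Z$ be a free set of $l$ vertices. Then $G$ has a $g\times g$ grid minor in which the branch sets of $(1,1),\dots,(l,1)$ each contain a vertex of $Z$, and such that no $(A,B)\in\cT$ of order less than $g$ has all the branch sets of a row $\{(i,1),\dots,(i,g)\}$ inside $A$.
\end{theorem}

\begin{lemma}\label{lem:flat}
For every enumeration $\sigma$ of the pieces of a cutting of $H$, let $\cF_\sigma$ be a fixed finite set of graphs that are flat over $\sigma$. If a tangle in $G$ attracts $H$, then there is a $\sigma$ such that every $T\in\cF_\sigma$ has an immersion in $G$ in which distinct components of $T$ have vertex-disjoint images.
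\end{lemma}

\begin{proof}
View the immersions of $H$ as systems in $G$, with $U(M)$ the set of branch vertices, and let $F$ be given by Lemma~\ref{lem:arms}. Cutting the edges in $F$ gives pieces $X_1,\dots,X_m$, whose legs we have yet to order. Let $\Lambda$ be the set of all their legs. Let $c\ge1$ bound the number of sockets of the graphs in all the $\cF_\sigma$, and put $w:=2\|H\|+1$. Choose $N_0$ large enough for the application of Ramsey's theorem below.

Apply Lemma~\ref{lem:arms} with $N:=mN_0$. Each $M_t$ provides an immersion of each piece, with its arms as the legs. Using each $M_t$ for only one piece, we obtain vertex-disjoint immersions $X_i(s)$ of $X_i$ in $G[A]$, for all $i\le m$ and $s\le N_0$. Their legs $\lambda\in\Lambda$ end in distinct vertices $z(s,\lambda)\in Z$, none of which is a branch vertex.

Apply Theorem~\ref{thm:MSW} with $l:=|Z|$ and a large constant $g$. Order $Z$ as $z_1<\dots<z_l$, where $z_i$ lies in the branch set of $(i,1)$, and picture these vertices in this order on the boundary of a disc.

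\begin{claim}\label{cl:disc}
Let $\Gamma$ be a subcubic graph drawn in this disc which meets the boundary only in vertices of $Z$, of degree at most~$1$. If $g$ is large in terms of $l$ and $|\Gamma|$, then $G[B]$ contains a subdivision of $\Gamma$ in which these vertices represent themselves and which has no other vertex in $A$.
\end{claim}

\begin{claimproof}
The branch sets other than those of $(1,1),\dots,(l,1)$ avoid $Z$. Their union is connected and contains the last row, so it lies in $B\setminus A$. As $z_i$ is the only vertex of $Z$ in its branch set, it is joined through this set to the branch set of $(i,2)$ by a path that meets $A$ only in $z_i$.

For large $g$, the grid contains a subdivision of $\Gamma$ in which each $z_i\in\Gamma$ sits at $(i,1)$, and which uses no other vertex and no edge of the first column. Being subcubic, it lifts to $G$.
\end{claimproof}

We shall apply Claim~\ref{cl:disc} only to graphs whose size is bounded in terms of $N_0$ and the sets $\cF_\sigma$. So we may assume that $g$ is large enough.

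By Ramsey's theorem, we can pass to $mcw\ge3$ of the indices $s$, renumbered consecutively, such that the order of $z(s,\lambda)$ and $z(t,\mu)$ depends only on $\lambda$, on $\mu$, and on whether $s<t$, $s=t$ or $s>t$. Patterns of this kind are familiar from ordered matchings~\cite{DGR}.

\begin{claim}\label{cl:classes}
The set $\Lambda$ splits into classes whose vertices $z(s,\lambda)$ occupy disjoint intervals of $Z$. Within each class these vertices are sorted by $s$, either increasingly or decreasingly.
\end{claim}

\begin{claimproof}
Each sequence $z(\cdot,\lambda)$ is monotone. Let $\lambda\ne\mu$. If $z(s,\lambda)$ and $z(t,\mu)$ compare in the same way for $s<t$ as for $s>t$, then by monotonicity one of the two sequences lies entirely before the other. Otherwise both are monotone in the same direction and their union is sorted by the index. In this case call $\lambda$ and $\mu$ equivalent.

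Comparing the indices $1,2,3$ shows that this relation is transitive. A sequence cannot lie entirely after one and entirely before the other of two equivalent sequences. So the classes occupy disjoint intervals.
\end{claimproof}

The legs of one piece may lie in several classes. We now bring them together, using spare copies of the piece to carry them. Split the indices into $m$ consecutive ranges, and each range into $c$ \emph{windows} of $w$ consecutive indices. In the $i$th range we use only the copies of $X_i$. If $X_i$ has no legs, there is nothing to do.

Otherwise fix a leg $\lambda$ of $X_i$, and let $\mu_1,\dots,\mu_h$ be its legs outside the class of $\lambda$. Consider a window in the $i$th range, with first index $s$. Number the $\mu_a$, in the same way for all such windows, so that within each class those with $z(s,\mu_a)$ closer to the vertices of index $s+1$ come first.

For each $a\le h$ draw an arc in the disc from $z(s,\mu_a)$ to $z(s+a,\mu_a)$. Extend the leg $\mu_a$ of $X_i(s)$ along this arc, and then through the connected graph $X_i(s+a)$ to $z(s+a,\lambda)$. Since $h<w$, this uses only the present window. The arcs of one window in one class are nested, and the arcs of different windows or classes span disjoint intervals. So all the arcs can be drawn disjointly, close to the boundary.

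The legs of $X_i(s)$ now all end in the interval given by its window and the class of $\lambda$. No arc spans any part of this interval. The order of the legs in it is the same for all $c$ windows of the range, and the intervals of different ranges do not interleave. This orders the legs of each piece, and it orders the pieces; those without legs may be placed anywhere. Let $\sigma$ be the resulting sequence.

After removing the arcs and the regions they cut off, we are left with a disc that has $c$ sockets for each piece, in the order $\sigma$. Given $T\in\cF_\sigma$, draw its subcubic graph $\Gamma$ there, and apply Claim~\ref{cl:disc} to the union of $\Gamma$ and the arcs. This gives an immersion of $T$ in $G$. In it, $\Gamma$ is subdivided, distinct copies of pieces have disjoint images, and these images meet the subdivision of $\Gamma$ only in their own sockets. As the pieces are connected, distinct components of $T$ have disjoint images.
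\end{proof}

\subsection{Proof of the sufficiency in Theorem~\ref{main:general}}\label{subsec:proof}

\begin{proof}
In the vertex case we consider only plans with $S=\emptyset$, and `disjoint' immersions are vertex-disjoint. In the edge case we consider all plans, and `disjoint' immersions are edge-disjoint. Suppose that $H$ passes the plans considered, but that $\nu_H(G)<k$ while $\tau_H(G)$ is unbounded.

For each plan $\pi$ choose a test graph in which $H$ is immersed. Obtain $T_\pi$ from it by taking $k$ times as many pages and $k$ copies of each flat graph. Then $T_\pi$ contains $k$ immersions of $H$ that use disjoint sets of pages and of these copies. By Lemma~\ref{lem:strips}, the graph $T_\pi$ is the disjoint union of a book and, for each $j\ge1$, a graph $T^j_\pi$ that is flat over $(X^j_1,X^j_2,\dots)$. There are only finitely many plans, so some constant $n_0$ bounds the number of pages in all the $T_\pi$.

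\begin{claim}\label{cl:split}
The graph $H$ is a disjoint union of graphs $H_j$, and $G$ has vertex-disjoint subgraphs $G_j$, such that for each $j$ either $G_j$ contains unboundedly many disjoint immersions of $H_j$, or a tangle in $G_j$ itself attracts $H_j$.
\end{claim}

\begin{claimproof}
In the vertex case this is Lemma~\ref{lem:reduction}. In the edge case, apply that lemma and consider a tangle in $L(G_j)$ that attracts $H_j$. If it has a hub, Lemma~\ref{lem:hub} gives the first outcome. If not, then the edges at any bounded set of vertices form a small set, which is avoided by an immersion of $H_j$. So $\tau^v_{H_j}(G_j)$ is unbounded, and we split $H_j$ and $G_j$ further by the vertex case of Lemma~\ref{lem:reduction}.
\end{claimproof}

We use Claim~\ref{cl:split} to define a plan. Let $H^0$ be the union of the $H_j$ with the first outcome. The union of the corresponding $G_j$ contains unboundedly many disjoint immersions of $H^0$. By the sunflower lemma and the pigeonhole principle, some $n_0$ of them agree on a set $S\subseteq V(H^0)$ and have distinct branch vertices otherwise. They form an immersion of the book with $n_0$ pages. In the vertex case we have $S=\emptyset$, and the pages have vertex-disjoint images.

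Let $H^1,\dots,H^p$ be the other graphs $H_j$. Apply Lemma~\ref{lem:flat} to each of them in its subgraph $G_j$, letting $\cF_\sigma$ consist of all the graphs $T^i_\pi$ that belong to the sequence $\sigma$. This yields a cutting of each $H^j$ with an enumeration of its pieces, and so completes our plan $\pi$.

By construction, $T_\pi$ is immersed in $G$. Hence $G$ contains $k$ edge-disjoint immersions of $H$. In the vertex case they are even vertex-disjoint, because distinct pages and distinct components of the graphs $T^j_\pi$ have vertex-disjoint images. This contradicts $\nu_H(G)<k$, and completes the proof of Theorem~\ref{main:general}.
\end{proof}

\section{Packing strong immersions}\label{sec:strong}

In this section we prove Theorem~\ref{main:strong}. The proof of Lemma~\ref{lem:hub} fails for strong immersions, because the hub may be needed as a branch vertex. We replace it by contracting the bundles of parallel edges around the hub, as in~\cite{DJKW}. Like that paper, we rely on a theorem of Dvo\v{r}\'ak and Klimo\v{s}ov\'a.

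\begin{lemma}[\cite{DK}]\label{lem:DK}
For every integer $d\ge3$ and every graph $F$ of maximum degree at most $d$, there is an integer $q$ such that $F$ is strongly immersed in every $d$-edge-connected graph that has a vertex with at least $q$ neighbours.
\end{lemma}

In $4$-edge-connected graphs, two further results allow us to replace the grid with a complete minor of the line graph. An \emph{edge-tangle} of order $\theta$ in $G$ contains one of $(X,Y)$ and $(Y,X)$ for every bipartition of $V(G)$ crossed by fewer than $\theta$ edges, empty sides allowed. It is required that any three of its sides $Y$ have a common vertex, and that each of them is incident with at least $\theta$ edges.

\begin{lemma}[{\cite[Theorem~6.4]{Liu}}]\label{lem:thorns}
For every $t$ there is a $\theta$ with the following property. Given an edge-tangle of order at least $\theta$ in a $4$-edge-connected graph, there are $t$ edge-disjoint connected subgraphs, each with at least one edge, such that every two of them share a vertex and each of them meets $Y$ for every $(X,Y)$ in the edge-tangle that is crossed by fewer than $t$ edges.
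\end{lemma}

\begin{lemma}[{\cite[Section~5]{GMXIII}}]\label{lem:RS}
Let $Z$ be a set of $l$ vertices in a graph with a $K_{2l}$ minor. Suppose that no separation $(X,Y)$ of order less than $l$ has $Z\subseteq X$ and a branch set inside $Y\setminus X$. Then for every partition of $Z$ there are disjoint connected subgraphs, one for each class, each meeting $Z$ exactly in its class.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main:strong}]
We begin with the negative assertions. Edge-disjoint immersions of $K_{3,3}$ in a subcubic graph are vertex-disjoint subdivisions. By the additivity of genus, their number is at most the genus of that graph.

If $H$ is subcubic and not planar, draw it in a frame without shores and apply Lemma~\ref{lem:overlay}. This gives subcubic graphs of bounded genus in which arbitrarily many edges are needed to meet all subdivisions of $H$. So $H$ does not have the edge property for strong immersions.

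For the sharpness in~(i), take a large hexagonal grid on the torus. It is $3$-edge-connected, and no fixed number of edges meets all its subdivisions of $K_{3,3}$. This settles the case $\Delta=3$.

For $\Delta\ge4$, obtain $\Gamma$ from this grid by subdividing each edge once. Add a vertex $z$, and join it to each $v\in\Gamma$ by $\Delta-1-d_\Gamma(v)$ edges. This graph is $(\Delta-1)$-edge-connected. Indeed, a non-empty proper subset of $V(\Gamma)$ either contains a subdividing vertex and is left by at least $(\Delta-3)+2$ edges, or consists of non-adjacent vertices of degree $\Delta-1$. Let $H$ be the disjoint union of $K_{3,3}$ and $K_{1,\Delta}$. No fixed number of edges meets all strong immersions of $H$. But each of them maps the centre of the star to $z$, and hence immerses $K_{3,3}$ in $\Gamma$. So no two of them are edge-disjoint.

We turn to the positive assertions, using the conventions of Section~\ref{subsec:reduction}. From now on all immersions are strong. Suppose that $\nu^e_H(G)<k$ and that $\tau^e_H(G)$ is unbounded. In case~(i), let $d:=\max\{4,\Delta\}$ and assume that $G$ is $d$-edge-connected. In case~(ii), let $d:=3$ and assume that $H$ is planar.

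Apply the edge case of Lemma~\ref{lem:reduction}. For a contradiction, it suffices to find $k$ edge-disjoint immersions of $H':=H_j$ in $G':=G_j$ whenever some tangle $\cT$ in $L(G')$ attracts $H'$. Let $Z_0$ be a bounded set of edges such that $G'$ is a union of components of $G-Z_0$. For $X\subseteq V(G)$ write $E'(X)$ for the set of edges of $G'$ with an end in $X$. If only boundedly many edges leave $X$, then exactly one of $E'(X)$ and $E'(V(G)\setminus X)$ is small, as these two sets form a separation of $L(G')$ of bounded order.

\begin{claim}\label{cl:stronghub}
If $\cT$ has a hub $z$, then $G'$ contains $k$ edge-disjoint immersions of $H'$.
\end{claim}

\begin{claimproof}
We first pass to a $3$-edge-connected graph. Let $C$ be the set of vertices that cannot be separated from $z$ in $G$ by at most two edges. In case~(i) this is all of $V(G)$.

Every component of $G-C$ is left by at most two edges. To see this, note that each of its vertices lies in a connected set that avoids $C$ and is left by at most two edges. If two such sets intersect or are adjacent, then their union is again such a set. This is clear if they are disjoint or nested, and otherwise it follows from submodularity, since at least two edges leave their intersection.

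A \emph{strand} is an edge of $G[C]$, or a component of $G-C$ together with the edges leaving it. Let $G^*$ be the graph on $C$ with an edge for each strand joining two distinct vertices. It has just one vertex or is $d$-edge-connected, and $G$ contains a subdivision of it. Let $q$ be given by Lemma~\ref{lem:DK} for the disjoint union of $k+1$ copies of $H$. Then every vertex has fewer than $q$ neighbours in $G^*$. Put
\[
s:=(q|H|+1)\|H\|\qquad\text{and}\qquad N:=ks+k\|H\|+|Z_0|+1.
\]
Let $D$ be the simple graph on $C$ whose edges are the pairs joined by at least $N$ strands, and let $K$ be the vertex set of its component containing $z$. As $N>|Z_0|$, we have $K\subseteq V(G')$.

Next we show that fewer than $q^2N$ edges of $G^*$ leave $K$. Suppose that $K$ has at least $q$ neighbours in $G^*$. Then the union of $k+1$ copies of $H$ is immersed in the $d$-edge-connected graph $G^*/K$, and $k$ of these copies do not have the contracted vertex as a branch vertex. Their at most $k\|H\|\le N$ passages through it can be routed edge-disjointly along $D[K]$, contrary to $\nu^e_H(G)<k$. So $K$ has fewer than $q$ neighbours. Each of them is adjacent to fewer than $q$ vertices of $K$, by fewer than $N$ edges each, which gives the bound.

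Let $R$ consist of $K$ and the components of $G-C$ whose neighbours all lie in $K$. Then only boundedly many edges leave $R$. Since $z$ is a hub, $E'(V(G)\setminus R)$ is small. For the same reason, the edges of $G'$ in any one strand form a small set. Hence $G'\cap G[R]$ contains an immersion $M$ of $H'$ that avoids the edges of any given bounded set of strands.

Call the components of $D[K]$ minus the branch vertices of $M$ the \emph{cells} of $M$. There are at most $q|H|$ of them. Traverse each path of $M$, and whenever it reaches a cell, \emph{jump} to its last vertex in that cell. What remains of the path consists of at most $q|H|+1$ subpaths without inner vertices in $K$, so each of them lies in a single strand. In this way $M$ \emph{occupies} at most $s$ strands, and these contain all its branch vertices outside $K$.

Choose $M_1,\dots,M_k$ in turn, each avoiding the strands occupied before. Replace every jump with a path in its cell. Each edge of $D$ is then used at most $k\|H\|$ times in total. By the choice of $N$, we can realise all these uses by paths through distinct strands that are unoccupied and avoid $Z_0$. Such paths lie in $G'$, and they avoid the branch vertices of the immersion they serve. Shortening trails to paths, we obtain the desired immersions.
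\end{claimproof}

So assume that $\cT$ has no hub. In case~(ii), it follows that $\tau^v_{H'}(G')$ is unbounded, and we apply the vertex case of Lemma~\ref{lem:reduction}. If outcome~(a) holds for all the parts, we are done. Otherwise $G'$ has arbitrarily large grid minors by Theorem~\ref{thm:MSW}, and hence contains $k$ disjoint subdivisions of the planar subcubic graph $H'$. It remains to treat case~(i).

\begin{claim}
If $\cT$ has no hub and $G$ is $4$-edge-connected, then $G'$ contains $k$ edge-disjoint immersions of $H'$.
\end{claim}

\begin{claimproof}
View the immersions $M$ of $H'$ as systems in $J:=L(G')$, with $U(M)$ the set of all edges of $G'$ at the branch vertices of $M$. The ranks of these sets are at most some constant, since a vertex $v$ maximising $r(E(v))$ is not a hub. Apply Lemma~\ref{lem:arms} with $N=k$, and put $l:=|Z|$.

For every constant $\theta$, the bipartitions $(X,Y)$ of $V(G)$ that are crossed by fewer than $\theta$ edges and have $E'(X)$ small form an edge-tangle. Take $t:=|Z_0|+3l+1$ subgraphs as in Lemma~\ref{lem:thorns}.

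Let $(A',B')\in\cT$ have order at most $l$. Let $X$ consist of the vertices outside $G'$ and those incident with an edge in $A'\setminus B'$. Then $E'(X)\subseteq A'$, and all edges leaving $X$ lie in $Z_0\cup(A'\cap B')$. So none of our $t$ subgraphs lies inside $X$. In particular, none lies outside $G'$ or has all its edges in $A'\setminus B'$.

At least $2l$ of the subgraphs avoid $Z_0\cup Z$. By what we have just shown, their edge sets lie in $B\setminus A$, so they form a $K_{2l}$ minor of $J[B]$. Suppose that $(X,Y)$ is a separation of $J[B]$ of order less than $l$ with $Z\subseteq X$. Then $(Y,X\cup A)\in\cT$, because $Z$ is free, so no branch set lies in $Y\setminus X$. Thus Lemma~\ref{lem:RS} applies in $J[B]$.

Partition $Z$ by pairing the ends of the two arms from each path $P_e(M_i)$ with $e\in F$, leaving all other vertices as singletons. We obtain disjoint connections for these pairs that meet $A$ only in the ends of their arms. Like the tails, they therefore avoid $U(M_i)$. The heads belong to the strong immersion $M_i$, so no new path passes through a branch vertex of its own immersion. Together with the paths $P_e(M_i)$ for $e\notin F$, this gives $k$ edge-disjoint immersions of $H'$.
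\end{claimproof}

This completes the proof of Theorem~\ref{main:strong}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHJ} H.~Bruhn, M.~Heinlein and F.~Joos, \emph{The edge-Erd\H{o}s--P\'osa property}, Combinatorica \textbf{41} (2021), 147--173.

\bibitem{Courcelle} B.~Courcelle, \emph{The monadic second-order logic of graphs. I. Recognizable sets of finite graphs}, Inform. and Comput. \textbf{85} (1990), 12--75.

\bibitem{Diestel} R.~Diestel, \emph{Graph theory}, 6th edition, Springer, 2025.

\bibitem{DJKW} R.~Diestel, R.\,W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A grid theorem for strong immersions of walls}, arXiv:2301.05134.

\bibitem{DT} R.~Diestel and C.~Thomassen, \emph{A Cantor--Bernstein theorem for paths in graphs}, Amer. Math. Monthly \textbf{113} (2006), 161--166.

\bibitem{DGR} A.~Dudek, J.~Grytczuk and A.~Ruci\'nski, \emph{Erd\H{o}s--Szekeres type theorems for ordered uniform matchings}, arXiv:2301.02936.

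\bibitem{DK} Z.~Dvo\v{r}\'ak and T.~Klimo\v{s}ov\'a, \emph{Strong immersions and maximum degree}, SIAM J. Discrete Math. \textbf{28} (2014), 177--187.

\bibitem{GS} D.~Gale and L.\,S.~Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly \textbf{69} (1962), 9--15.

\bibitem{GKRT} A.~Giannopoulou, O.~Kwon, J.-F.~Raymond and D.\,M.~Thilikos, \emph{Packing and covering immersion-expansions of planar sub-cubic graphs}, European J. Combin. \textbf{65} (2017), 154--167; arXiv:1602.04042.

\bibitem{JW} G.~Joret and D.\,R.~Wood, \emph{Complete graph minors and the graph minor structure theorem}, J. Combin. Theory Ser.~B \textbf{103} (2013), 61--74.

\bibitem{KK} N.~Kakimura and K.~Kawarabayashi, \emph{The Erd\H{o}s--P\'osa property for edge-disjoint immersions in $4$-edge-connected graphs}, J. Combin. Theory Ser.~B \textbf{131} (2018), 138--169.

\bibitem{Liu} C.-H.~Liu, \emph{Packing and covering immersions in $4$-edge-connected graphs}, J. Combin. Theory Ser.~B \textbf{151} (2021), 148--222; arXiv:1505.00867.

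\bibitem{LPW} C.-H.~Liu, L.~Postle and P.~Wollan, \emph{The Erd\H{o}s--P\'osa property for topological minors}, manuscript (2014), as reported in~\cite{Liu,RT}.

\bibitem{MSW} D.~Marx, P.~Seymour and P.~Wollan, \emph{Rooted grid minors}, J. Combin. Theory Ser.~B \textbf{122} (2017), 428--437; arXiv:1307.8138.

\bibitem{PTW} E.~Protopapas, D.\,M.~Thilikos and S.~Wiederrecht, \emph{The Erd\H{o}s--P\'osa property for colorful minors}, arXiv:2609.04956.

\bibitem{RT} J.-F.~Raymond and D.\,M.~Thilikos, \emph{Recent techniques and results on the Erd\H{o}s--P\'osa property}, Discrete Appl. Math. \textbf{231} (2017), 25--43; arXiv:1603.04615.

\bibitem{Reed} B.~Reed, \emph{Mangoes and blueberries}, Combinatorica \textbf{19} (1999), 267--296.

\bibitem{GMV} N.~Robertson and P.\,D.~Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser.~B \textbf{41} (1986), 92--114.

\bibitem{GMX} N.~Robertson and P.\,D.~Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser.~B \textbf{52} (1991), 153--190.

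\bibitem{GMXIII} N.~Robertson and P.\,D.~Seymour, \emph{Graph minors. XIII. The disjoint paths problem}, J. Combin. Theory Ser.~B \textbf{63} (1995), 65--110.

\bibitem{Thomassen} C.~Thomassen, \emph{On the presence of disjoint subgraphs of a specified type}, J. Graph Theory \textbf{12} (1988), 101--111.

\bibitem{Wollan} P.~Wollan, \emph{The structure of graphs not admitting a fixed immersion}, J. Combin. Theory Ser.~B \textbf{110} (2015), 47--66.

\end{thebibliography}

\end{document}
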